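\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{FACT}[THM]{Fact}
\newtheorem{MAINTHM}{Theorem}
\renewcommand{\theMAINTHM}{\Alph{MAINTHM}}
\newtheorem{MAINCOR}[MAINTHM]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{RMK}[THM]{Remark}
\newtheorem{Q}[THM]{Question}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PMap}{PMap}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}^\infty}
\newcommand{\Hc}{H_{\mathrm{ct}}}
\newcommand{\dC}{\mathring C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
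\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\Di}{\Delta_{\mathrm{inj}}}
\newcommand{\hq}{/\!/}

\title[A Madsen--Weiss Theorem for Big Mapping Class Groups]{Higher Flux Classes and a Madsen--Weiss Theorem for Big Mapping Class Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the continuous cohomology, in every degree, of the pure mapping class group of any infinite-genus surface whose planar ends are isolated. It is the cohomology of a product with one delooped Madsen--Tillmann space for each independent flux map and one copy of $\CP$ for each puncture. Rationally, the Miller--Morita--Mumford classes are replaced by an exterior algebra of higher flux classes. For surfaces without planar ends, this algebra embeds in the cohomology of the underlying discrete group.
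\end{abstract}

\maketitle

\section{Introduction}

The Madsen--Weiss theorem \cite{MW07} computes the cohomology of mapping class groups of compact surfaces as the genus tends to infinity. The answer is the cohomology of a component of the infinite loop space $\Omega^\infty MTSO(2)$. Rationally, it is a polynomial algebra on the Miller--Morita--Mumford classes $\kappa_1,\kappa_2,\dots$, as Mumford had conjectured. For a surface $S$ that actually has infinite genus, no counterpart has been available. In their survey \cite{AV20}, Aramayona--Vlamis pose the problem of computing even the low-dimensional (co)homology of the mapping class group $\Map(S)$ and of the pure mapping class group $\PMap(S)$.

Degree one is well understood. Aramayona--Patel--Vlamis \cite{APV20} showed that $H^1(\PMap(S);\Z)$ is spanned by \emph{flux maps}, which count the handles that cross a separating curve. Domat--Hoganson--Kwak \cite{DHK23} proved the analogous theorem for infinite graphs and gave the two answers a common form. For a surface the answer is $\dC(E_g)$, the group of locally constant integer functions on the space $E_g$ of ends accumulated by genus, modulo constants.

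In higher degrees there are computations for the full mapping class groups of certain surfaces with a Cantor set of ends, due to Calegari--Chen \cite{CC21} and Palmer--Wu \cite{PW24b}. In general, however, the homology of the discrete group is enormous. For the Loch Ness monster surface, the abelianization contains a rational vector space of continuum dimension \cite{Dom22}, and the homology is uncountable in every positive degree \cite{PW24a}. Meanwhile, the homology classes dual to the $\kappa_d$ vanish \cite{PW25}.

Big mapping class groups are Polish, and their homomorphisms to $\Z$ are automatically continuous \cite{Dud61}. The degree one theorems are therefore statements about \emph{continuous} cohomology $\Hc^*$, defined by continuous cochains with values in a discrete abelian group. In this paper we solve the problem for continuous cohomology in all degrees. Write
\[
\cF=\Omega^{\infty-1}MTSO(2)
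\]
for the first delooping of the space in the Madsen--Weiss theorem.

\begin{MAINTHM}\label{thm:A}
Let $S$ be a connected oriented surface of infinite genus with compact boundary, all of whose planar ends are isolated. Let $\beta$ be the number of planar ends. Let $\alpha$ be $|E_g|-1$ if $E_g$ is finite, and $\aleph_0$ if it is not. Then for every abelian group $\Lambda$,
\[
\Hc^*(\PMap(S);\Lambda)\;\cong\;\varinjlim_{k,m}\, H^*\bigl(\cF^k\times(\CP)^m;\Lambda\bigr),
\]
where the limit runs over finite $k\le\alpha$ and $m\le\beta$ along coordinate projections. This is a ring isomorphism when $\Lambda$ is a commutative ring.
\end{MAINTHM}

\begin{RMK}
The theorem covers every connected oriented infinite-type surface with compact boundary and finitely many ends, and it places no restriction on the nonempty space $E_g$. For the Loch Ness monster it says that all continuous cohomology of positive degree vanishes. We do not determine the cohomology of the underlying discrete groups, and we do not treat non-isolated planar ends.
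\end{RMK}

The factors $\cF$ come from a refinement of the flux map, which records the subsurface that crosses a curve and not only its genus. Suppose that $S$ has no planar ends, so that $E_g$ is the whole end space $E$. Each nonempty proper clopen set $A\subset E$ then has \emph{higher flux classes}
\[
\varphi_d(A)\in \Hc^{2d+1}(\PMap(S);\Z),\qquad d\ge0,
\]
which measure how much of $\kappa_d$ flows into $A$.

\begin{MAINCOR}\label{cor:B}
Let $S$ be as in Theorem~\ref{thm:A}, with no planar ends. There are clopen sets $A_i\subset E$, whose indicator functions form a basis of $\dC(E)$, such that
\[
\Hc^*(\PMap(S);\QQ)=\textstyle\bigwedge\bigl[\varphi_d(A_i) : d\ge 0,\ \text{all } i\bigr].
\]
With integer coefficients, $\Hc^2\cong\bigwedge^2\dC(E)$ and $\Hc^3\cong\bigwedge^3\dC(E)\oplus\dC(E)$.
\end{MAINCOR}

All of these rational classes survive when we forget the topology. Below, $G^\delta$ is the group $G$ made discrete.

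\begin{MAINTHM}\label{thm:C}
For $S$ as in Corollary~\ref{cor:B}, the map $\Hc^*(\PMap(S);\QQ)\to H^*(\PMap(S)^\delta;\QQ)$ is injective.
\end{MAINTHM}

We can also pass to full mapping class groups. Let $S_n$ be the surface without boundary that has $n$ ends, all accumulated by genus.

\begin{MAINCOR}\label{cor:D}
For $d\geq0$, let $V_d$ be the standard representation $\QQ^n/\QQ$ of $\Sym(n)$, placed in degree $2d+1$. Then
\[
\Hc^*(\Map(S_n);\QQ)\cong\Bigl(\textstyle\bigwedge\bigl(V_0\oplus V_1\oplus\cdots\bigr)\Bigr)^{\Sym(n)}.
\]
\end{MAINCOR}

\begin{table}[ht]
\centering
\begin{tabular}{lccccccc}
\toprule
degree & 0&1&2&3&4&5&6\\
\midrule
$\Map(S_1)$ &1&0&0&0&0&0&0\\
$\PMap(S_2)$ &1&1&0&1&1&1&1\\
$\PMap(S_3)$ &1&2&1&2&4&4&5\\
$\Map(S_2)$ &1&0&0&0&1&0&1\\
\bottomrule
\end{tabular}
\medskip
\caption{Dimensions of rational continuous cohomology in low degrees.}
\end{table}

\subsection*{Comparison with Graphs}
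Our proof follows the plan used in degree one in \cite[Section 3]{DHK23}. There, flux is a difference of two coranks, measured in a subgraph that contains both a given subgraph and its image. A basis of $\dC$ is chosen so that the corresponding cuts are disjoint and every complementary piece keeps an end. Maps with no flux through these cuts are limits of compactly supported maps, and disjointly supported shifts realize all fluxes.

We replace the corank by the complementary subsurface itself, so that flux takes values in a category. We use the same kind of basis. Compact approximation is replaced by the statement that every class of positive degree dies on the stabilizer of sufficiently many cuts. Disjointly supported shifts, now carrying whole mapping class groups with them, give Theorem~\ref{thm:C}.

Several other ideas are borrowed. Section~\ref{sec:stab} runs Quillen's homological stability argument on Harer's arc complexes \cite{Har85,Wah13}. Proposition~\ref{prop:acyclic} is a relative of Looijenga's theorem on complexes of separating curves \cite{Loo13}. The description of $\cF$ by cobordisms is due to Tillmann \cite{Til97} and Galatius--Madsen--Tillmann--Weiss \cite{GMTW09}. Finally, the principle that a one-ended infinite object has an acyclic automorphism group, while a two-ended one produces a delooping, is familiar from algebraic $K$-theory \cite{Wag72} and from the restricted unitary group \cite{PS86}.

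\subsection*{Further Questions}
Galatius's computation of the stable homology of $\mathrm{Aut}(F_n)$ \cite{Gal11} suggests what should happen for graphs.

\begin{Q}
For a locally finite graph with every end accumulated by loops, does Theorem~\ref{thm:A} hold with $\Omega^\infty\Sigma^\infty S^1$ in place of $\cF$?
\end{Q}

\begin{Q}
What do non-isolated planar ends contribute to $\Hc^*(\PMap(S))$?
\end{Q}

\subsection*{Outline}
Section~\ref{sec:prelim} collects background. Section~\ref{sec:stab} proves a stability theorem for continuous cohomology and handles one-ended surfaces. Section~\ref{sec:flux} constructs the higher flux maps. Theorem~\ref{thm:A} and Corollary~\ref{cor:B} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:C} and Corollary~\ref{cor:D} in Section~\ref{sec:discrete}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Mapping class groups of surfaces}
Surfaces are oriented and, unless we say otherwise, have compact and possibly empty boundary. Embeddings are smooth and preserve orientation. The group $\Map(R)$ consists of isotopy classes of orientation-preserving homeomorphisms fixing $\partial R$ pointwise, and $\PMap(R)$ is the subgroup fixing every end. For a disconnected surface we take the product over the components. For compact $K\subset R$, let $V_K\le\PMap(R)$ consist of the classes with a representative that is the identity on $K$. These subgroups form a neighborhood basis of the identity. Thus $\PMap(R)$ is \textbf{non-Archimedean}: it has a neighborhood basis of open subgroups.

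\begin{FACT}[\cite{Ric63}]\label{fact:class}
Let $R$ and $R'$ be connected surfaces of the same genus. A homeomorphism between their pairs of end spaces $(E,E_g)$, together with an orientation-preserving homeomorphism of their boundaries, is induced by an orientation-preserving homeomorphism $R\to R'$.
\end{FACT}

A subsurface is \textbf{essential} if its components are $\pi_1$-injective. The next statement is standard for compact surfaces; see \cite[Sections 1.2 and 3.6]{FM12}. It passes to noncompact surfaces by isotopy extension, because an isotopy of a compact object stays in a compact set.

\begin{FACT}\label{fact:cut}
Let $R$ be connected. Let $e$ be either a nonseparating system of arcs with fixed endpoints on $\partial R$, or an essential embedding into the interior of $R$ of a compact surface whose components have positive genus. Let $R\setminus e$ be obtained by cutting along the arcs, or by deleting the interior of the image.
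\begin{enumerate}
\item Extension by the identity identifies the topological group $\PMap(R\setminus e)$ with the stabilizer of the isotopy class of $e$, which is open in $\PMap(R)$.
\item If two such objects lie in a connected essential subsurface and are isotopic in $R$, then they are isotopic in that subsurface.
\end{enumerate}
\end{FACT}

Fix distinct points $b_0,b_1\in\partial R$. Let $\cO_p(R)$ be the set of isotopy classes of $(p+1)$-tuples of arcs from $b_0$ to $b_1$ that have disjoint interiors and connected complement, and that occur in anticlockwise order at $b_0$ and in clockwise order at $b_1$. Deleting arcs makes this a semi-simplicial set $\cO(R)$, the \textbf{ordered arc complex}.

\begin{FACT}[{\cite[Sections 2 and 4]{Wah13}, after \cite{Har85,RW16}}]\label{fact:arcs}
If $R$ is compact and connected of genus $g$, then $\cO(R)$ is $(g-2)$-connected, and $\Map(R)$ has at most one orbit on each $\cO_p(R)$.
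\end{FACT}

Taking an increasing union, we see that in infinite genus $\cO(R)$ is contractible and $\PMap(R)$ is transitive on each $\cO_p(R)$.

\subsection{Continuous cohomology}
We fix the discrete coefficient group $\Lambda$, with trivial action, and usually omit it. Let $G$ be a non-Archimedean group. A $G$-set $X$ is \textbf{smooth} if its point stabilizers are open. Let $C^q_G(X)$ be the group of continuous $G$-invariant functions $G^{q+1}\times X\to\Lambda$. With the homogeneous differential these form a complex, whose cohomology we call $H^*_G(X)$. By definition, $\Hc^*(G)=H^*_G(\mathrm{pt})$.

\begin{LEM}\label{lem:basic}
Let $U\le G$ be open.
\begin{enumerate}
\item We have $H^*_G(G/U)\cong\Hc^*(U)$, and projections between coset spaces induce restriction maps. If $h\in G$ centralizes $U$, then $\gamma U\mapsto\gamma hU$ induces the identity.
\item Every class of positive degree in $\Hc^*(G)$ vanishes on some open subgroup.
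\end{enumerate}
\end{LEM}

\begin{proof}
The group $C^q_G(G/U)$ consists of the continuous $U$-invariant functions on $G^{q+1}$. A choice of coset representatives gives a continuous $U$-equivariant retraction $G\to U$. By the prism formula, every continuous $U$-equivariant self-map of $G$ acts on this complex by a map chain homotopic to the identity. Applying this to the retraction and to $\gamma\mapsto h^{-1}\gamma$ proves (1).

For (2), a continuous cochain is constant on $V^{q+1}$ for some open subgroup $V$, and a constant cocycle of positive degree is a coboundary.
\end{proof}

Let $X$ be a presheaf on a small category $\cA$. Its \textbf{category of elements} $\cA/X$ has as objects the elements $x\in X(a)$. A morphism from $x\in X(a)$ to $x'\in X(a')$ is a morphism $f\colon a\to a'$ with $f^*x'=x$. A category is \textbf{acyclic} if its nerve has the integral homology of a point.

\begin{PROP}\label{prop:ss}
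Let $X$ be a presheaf of smooth transitive $G$-sets on $\cA$, and suppose that $\cA/X$ is acyclic. Put $\cH^q(a)=H^q_G(X(a))$. There is a first quadrant spectral sequence
\[
E_2^{p,q}=H^p(\cA;\cH^q)\Longrightarrow\Hc^{p+q}(G),
\]
natural in $(\cA,X)$. Its edge map $H^*(B\cA)\to\Hc^*(G)$ preserves cup products.
\end{PROP}

\begin{proof}
Consider the double complex
\[
D^{p,q}=\prod_{a_0\to\cdots\to a_p}C^q_G(X(a_p)).
\]
Setting the first group coordinate equal to $1$ identifies $D^{\bullet,q}$ with the cochain complex of the nerve of $\cA/X$, with coefficients in the group $C(G^q,\Lambda)$ of continuous functions. By acyclicity, the total complex computes $\Hc^*(G)$. Filtering by $p$ gives the spectral sequence, and $\cH^0=\Lambda$ by transitivity. The maps to the total complex from $C^*_G(\mathrm{pt})$ and from the cochains of $\cA$ both respect the Alexander--Whitney product.
\end{proof}

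If $\cH^q$ sends all morphisms to isomorphisms, it is a local system on $B\cA$, and $E_2^{p,q}$ is ordinary cohomology with local coefficients.

\subsection{The Madsen--Weiss theorem}
Let $W_n$ be the compact surface of genus $n$ with two boundary circles $\partial_-$ and $\partial_+$. For $n\ge1$ we regard it as a chain of $n$ copies of $W_1$. Put $\Gamma_n=\Map(W_n)$. Gluing $\partial_+$ to $\partial_-$ makes $\cM=\bigsqcup_{n\ge0}\Gamma_n$ a strict monoidal groupoid, in which $\Gamma_0\cong\Z$ acts on either side by boundary twists. Let $M=\bigsqcup_n B\Gamma_n$ be the resulting topological monoid. We write $\kappa_0$ for the Euler characteristic and $t$ for a generator of $H^1(S^1;\Z)$.

\begin{FACT}[\cite{MW07,GMTW09}]\label{fact:MW}
There are a weak equivalence $BM\simeq\cF$ and classes $x_d\in H^{2d+1}(\cF;\Z)$, $d\ge0$, with the following properties.
\begin{enumerate}
\item $H^*(\cF;\QQ)$ is the exterior algebra on the $x_d$.
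\item The canonical map $S^1\times M\to BM$ pulls $x_d$ back to $\pm t\times\kappa_d$.
\item $\cF\simeq S^1\times\widetilde\cF$, where $\widetilde\cF$ is a $2$-connected CW complex with finite skeleta and $\pi_3\cong\Z$.
\end{enumerate}
\end{FACT}

We indicate how this form follows from the usual one. Up to weak equivalence, $M$ is the monoid of connected endomorphisms of the circle in the oriented cobordism category, and the classifying space of that category is the connected space $\cF$ \cite{GMTW09}. This gives a map $BM\to\cF$. By Harer stability \cite{Har85} and group completion \cite{MS76}, the map $\Z\times B\Gamma_\infty\to\Omega BM$ is a homology equivalence. Its composite with $\Omega BM\to\Omega\cF$ is the homology equivalence of Madsen--Weiss. A homology equivalence of loop spaces is a weak equivalence, so $BM\simeq\cF$.

The classes $x_d$ deloop the classes in the cohomology of $MTSO(2)$ that define the $\kappa_d$. These form a rational basis of that cohomology in nonnegative degrees, which gives (1) and (2). For (3), the infinite loop space $\cF$ has finitely generated homotopy groups. The first three are $\Z$, $H_1(\Gamma_\infty)=0$ and $H_2(\Gamma_\infty)\cong\Z$ \cite[Chapter 5]{FM12}.

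\section{Stability at infinity}\label{sec:stab}

In this section we show that, in infinite genus, continuous cohomology does not change when a compact part of the surface is removed along the boundary.

\begin{DEF}
Let $R$ be connected with nonempty boundary. A connected closed subsurface $R'\subset R$ is a \textbf{trimming} of $R$ if every component of $\overline{R\setminus R'}$ is a compact surface containing a boundary circle of $R$.
\end{DEF}

Each such component is built from a collar of its intersection with $R'$ by attaching $1$-handles. Up to isotopy, therefore, $R'$ is obtained from $R$ by cutting along finitely many nonseparating arcs, one after another.

\begin{PROP}\label{prop:stab}
Let $R'$ be a trimming of a surface $R$ of infinite genus, and let $P$ be any non-Archimedean group. Then the restriction map
\[
\Hc^*(\PMap(R)\times P)\to\Hc^*(\PMap(R')\times P)
\]
is an isomorphism.
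\end{PROP}

\begin{proof}
We induct on the degree $q$, for all $R$ and $R'$ at once. Degree zero is clear. It suffices to treat $R'=R\setminus a$ for a nonseparating arc $a$.

Let $G=\PMap(R)\times P$, and form $\cO=\cO(R)$ using the endpoints of $a$. This is a presheaf of smooth transitive $G$-sets on the category $\Di$ of nonempty finite ordinals and increasing injections. Its category of elements is contractible by Fact~\ref{fact:arcs}. The category $\Di$ is also contractible, since the functor that adjoins a new least element receives natural transformations from the identity and from a constant functor.

Apply Proposition~\ref{prop:ss}. By Fact~\ref{fact:cut}, each face map of $\cO$ induces the restriction map for cutting some surface along one more nonseparating arc. By induction, $\cH^j$ is a local system for $j<q$, so $E_2^{p,j}=0$ for $j<q$ and $p>0$. Hence
\[
\Hc^q(G)\cong E_2^{0,q}=\ker\bigl(d_0^*-d_1^*\colon H^q_G(\cO_0)\to H^q_G(\cO_1)\bigr).
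\]
Since $H^q_G(\cO_0)=\Hc^q(\PMap(R\setminus a)\times P)$, restriction is injective in degree $q$. This now holds for all trimmings.

It remains to prove that $d_0^*=d_1^*$. Fix $(a_0,a_1)\in\cO_1$. In the interior of $R\setminus(a_0\cup a_1)$ choose a trimming $L$ with a single boundary circle. The arcs $a_0$ and $a_1$ are nonseparating in the compact surface $\overline{R\setminus L}$, so some mapping class $h$ supported there takes $a_0$ to $a_1$. It centralizes $U=\PMap(L)\times P$. By Lemma~\ref{lem:basic}(1), the two composites $G/U\to\cO_1\rightrightarrows\cO_0$ induce the same map in cohomology. The map $H^q_G(\cO_1)\to H^q_G(G/U)$ is injective by the previous paragraph, so $d_0^*=d_1^*$.
\end{proof}

Since $P$ is arbitrary, we may trim the components of a disconnected surface one at a time. We also obtain the first case of Theorem~\ref{thm:A}.

\begin{COR}\label{cor:oneend}
If $S$ has infinite genus and exactly one end, then $\Hc^q(\Map(S))=0$ for all $q>0$.
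\end{COR}

\begin{proof}
Suppose first that $\partial S\neq\emptyset$. Every compact set is avoided by a trimming, so restriction is injective to arbitrarily small open subgroups. Now apply Lemma~\ref{lem:basic}(2).

If $\partial S=\emptyset$, let $X[p]$ be the set of isotopy classes of embeddings of $p+1$ disjoint one-holed tori in $S$. This is a presheaf on $\Di$, and $\Map(S)$ is transitive on each $X[p]$ by Fact~\ref{fact:class}. Any cycle in this semi-simplicial set is carried by a compact subsurface, and a torus outside that subsurface cones it off. The stabilizers have no continuous cohomology in positive degrees, by the first case. So Proposition~\ref{prop:ss} gives $\Hc^*(\Map(S))\cong H^*(B\Di)=H^*(\mathrm{pt})$.
\end{proof}

\section{Higher flux maps}\label{sec:flux}

\subsection{Cuts}
A connected surface is \textbf{signed} if its ends and boundary circles have been divided into two nonempty clopen sets, called negative and positive. For example, $W_n$ is signed.

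\begin{DEF}
A \textbf{cut} of genus $n\ge1$ in a signed surface $R$ is an embedding $e\colon W_n\to\operatorname{int}R$ whose complement has two components, as follows. The \textbf{negative side} is adjacent to $e(\partial_-)$ and contains the negative ends and circles. The \textbf{positive side} is adjacent to $e(\partial_+)$ and contains the positive ones. Let $X_R(n)$ be the set of isotopy classes of cuts of genus $n$.
\end{DEF}

Let $\cC$ be the category with objects $n\ge1$ in which the set of morphisms $m\to n$ is $X_{W_n}(m)$. Composition of embeddings makes $X_R$ a presheaf on $\cC$, and we put $\cE(R)=\cC/X_R$. By Fact~\ref{fact:cut}(2), $\cE(R)$ is a preorder, in which $e\le e'$ if $e$ can be isotoped into the image of $e'$.

When there are several ends of each sign, two cuts need not have an upper bound. The following proposition is a substitute.

\begin{PROP}\label{prop:acyclic}
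If some positive end of $R$ is accumulated by genus, then $\cE(R)$ is acyclic.
\end{PROP}

\begin{proof}
We first reduce to a model. Let $K_0$ be a compact signed surface. Form $K_1$ by gluing a one-holed torus to $K_0$ along an interval in a positive circle. For $j\ge1$, form $K_{j+1}$ by gluing another one along an interval in the free boundary of the previous torus. Each $K_j$ inherits signs from $K_0$. We call the union $T=\bigcup_j K_j$ a \textbf{tower}. It has noncompact boundary, and by a cut of $T$ we mean a cut of some $K_j$.

A cycle in $\cE(R)$ involves finitely many cuts and isotopies. They lie in a compact connected subsurface $K_0\supset\partial R$, which we may choose so that each complementary component is unbounded and has one boundary circle. The ends of each component all have one sign, and we give that sign to its circle. Some positive component has infinite genus, so the inclusion of $K_0$ extends to an embedding of a tower that takes cuts to cuts. It therefore suffices to show that $\widetilde H_q(\cE(T))=0$ for all towers $T$.

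We induct on $q$, starting from the fact that $\cE(T)$ is nonempty. For fixed $q$ we induct on the number of positive circles of $K_0$.

Suppose there is one positive circle. Finitely many cuts lie in some $K_j$. Let $e_0$ be the cut of genus one bounded by curves parallel to the positive circles of $K_j$ and $K_{j+1}$. For a cut $e$ of $K_j$, let $\hat e$ be the cut bounded by $e(\partial_-)$ and $e_0(\partial_+)$. The map $e\mapsto\hat e$ preserves order, and $e\le\hat e\ge e_0$. So $\cE(K_j)\to\cE(T)$ is null-homotopic, and $\cE(T)$ is contractible.

Otherwise, form $\cO=\cO(T)$ using points on two different positive circles of $K_0$, away from the gluing interval. For a simplex $\sigma$, the surface $T\setminus\sigma$ is a tower once we declare the newly formed circles positive. If $\sigma$ is a single arc, it has one positive circle fewer than $T$. A cut of $T$ disjoint from $\sigma$ has $\sigma$ on its positive side, and $\sigma$ does not separate that side. So by Fact~\ref{fact:cut}(2), $\cE(T\setminus\sigma)$ is the full subcategory of $\cE(T)$ on the cuts that can be made disjoint from $\sigma$.

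Consider the double complex spanned by pairs consisting of a simplex $\sigma\in\cO_p$ and a chain $e_0\le\dots\le e_s$ in $\cE(T\setminus\sigma)$. We allow the empty simplex $(p=-1)$ and the empty chain $(s=-1)$. For a fixed chain, the simplices that occur form the ordered arc complex of the positive side of $e_s$, or of $T$ if the chain is empty. That surface has infinite genus, so the double complex is exact in the $p$-direction. The other filtration gives a spectral sequence
\[
E^1_{p,s}=\bigoplus_{\sigma\in\cO_p}\widetilde H_s(\cE(T\setminus\sigma))\Longrightarrow0 .
\]
The term $E^1_{-1,q}=\widetilde H_q(\cE(T))$ can only be killed by the terms $E^1_{p,q-p}$ with $p\ge0$. These vanish for $p=0$ by induction on the number of positive circles, and for $p>0$ by induction on $q$.
\end{proof}

\begin{DEF}\label{def:flux}
Let $A\subset E(S)$ be clopen, and suppose that both $A$ and its complement meet $E_g$. Declare the ends in $A$ positive, and all other ends and all boundary circles negative. By Facts~\ref{fact:class} and~\ref{fact:cut}, $X_S$ is a presheaf of smooth transitive $\PMap(S)$-sets. The \textbf{higher flux map} of $A$ is the edge map
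\[
\Phi_A^*\colon H^*(B\cC)\to\Hc^*(\PMap(S))
\]
provided by Propositions~\ref{prop:ss} and~\ref{prop:acyclic}.
\end{DEF}

\begin{RMK}
The genus of the negative side defines a functor $\cC\to\Z$, and hence a class in $H^1(B\cC;\Z)$. Suppose that a cut $e$ and its translate $\gamma e$ lie in a common cut. The image of this class under $\Phi_A^*$ sends $\gamma$ to the difference of the genera of their negative sides in the common cut. This is the surface version of the difference of coranks in \cite{DHK23}.
\end{RMK}

\subsection{The target of the flux map}
We now identify $B\cC$ with $\cF$. We use a construction of Quillen \cite{Gra76}. Suppose a strict monoidal groupoid $\cK$ acts strictly on the right of a groupoid $\cN$. The category $\cN\hq\cK$ has the objects of $\cN$, and a morphism $x\to y$ is an isomorphism class of pairs $(u,\ xu\xrightarrow{\cong}y)$ with $u\in\cK$. The following lemma is standard, but we will need its proof.

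\begin{LEM}\label{lem:bar}
Suppose that the functor $u\mapsto xu$ is faithful for every object $x$. Then $B(\cN\hq\cK)$ is weakly equivalent to the bar construction $|B\cN\times(B\cK)^\bullet|$.
\end{LEM}

\begin{proof}
Let $\cR_p$ be the groupoid whose objects are chains $x_0\to\dots\to x_p$ in $\cN\hq\cK$. A morphism is a tuple of morphisms $x_i\to x_i'$ of $\cN$ that makes the ladder commute in $\cN\hq\cK$. The functors
\[
\cN\times\cK^p\to\cR_p,\qquad(x,u_1,\dots,u_p)\mapsto(x\to xu_1\to\dots\to xu_1\cdots u_p)
\]
form a simplicial map. They are full and essentially surjective by the definition of $\cN\hq\cK$, and faithful by hypothesis. So the bar construction is equivalent to $|B\cR_\bullet|$.

Now fix $q$ and let $p$ vary. The $q$-simplices of the nerves of the $\cR_p$ form the nerve of a category whose objects are $q$-chains in $\cN$. Evaluation at the first vertex is an equivalence from this category to $\cN\hq\cK$. Hence the inclusion $B(\cN\hq\cK)\to|B\cR_\bullet|$ at $q=0$ is a weak equivalence. It has a left inverse, which sends a commutative grid $[p]\times[p]\to\cN\hq\cK$ to its diagonal.
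\end{proof}

From now on, let $\cN=\bigsqcup_{n\ge1}\Gamma_n$ and $N=B\cN$. The groupoid $\cM$ acts on both sides of $\cN$ by gluing. The $\Gamma_n$-orbit of a cut of genus $m$ in $W_n$ is determined by the genera $u,v$ of its two sides. By Fact~\ref{fact:cut}(1), the group $\Gamma_u\times\Gamma_v$ injects into $\Gamma_n$ as the stabilizer. Therefore
\[
\cC=\cN\hq(\cM^{\mathrm{rev}}\times\cM),
\]
where $\cM^{\mathrm{rev}}$ has the reversed product, and Lemma~\ref{lem:bar} applies. It also applies to the one-sided version $\cD=\cN\hq\cM$. The morphisms of $\cD$ are isotopy classes, relative to $\partial_-$, of embeddings $W_m\to W_n$ that are the identity on $\partial_-$.

\begin{LEM}\label{lem:D}
The space $B\cD$ is contractible.
\end{LEM}

\begin{proof}
Let $L=\bigcup_nW_n$ be the one-ended surface with boundary $\partial_-$, and let $G=\Map(L)$. Let $Y(n)$ be the set of isotopy classes, relative to $\partial_-$, of embeddings $W_n\to L$ that are the identity on $\partial_-$. This is a presheaf of smooth transitive $G$-sets on $\cD$, and its stabilizers are isomorphic to $G$. Every compact subset of $L$ lies in some $W_n$, so $\cD/Y$ is filtered, and hence contractible. By Proposition~\ref{prop:ss} and Corollary~\ref{cor:oneend}, $B\cD$ has the cohomology of a point for all $\Lambda$. Thus it is acyclic.

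The homotopy quotient of $B(\cD/Y)$ by $G^\delta$ is a model for $BG^\delta$. It is also a homotopy colimit, over $\cD^{\mathrm{op}}$, of the classifying spaces of the stabilizers. These spaces are connected, so $\pi_1(B\cD)$ is a quotient of $G$ in which the stabilizers die. The kernel is thus open, and it contains one, and hence every, Dehn twist about a nonseparating curve.

These twists generate a dense subgroup of $G$. Indeed, by change of coordinates, any element of $G$ agrees on a given $W_n$ with an element of some $\Gamma_m$, and $\Gamma_m$ is generated by such twists for $m\ge3$ \cite[Chapter 4]{FM12}. So $B\cD$ is simply connected as well.
\end{proof}

\begin{PROP}\label{prop:target}
Recording the negative side of a cut gives a weak equivalence $B\cC\simeq BM\simeq\cF$.
\end{PROP}

\begin{proof}
By Lemma~\ref{lem:bar}, $B\cC$ is equivalent to the realization of the bisimplicial space $M^p\times N\times M^q$. Realizing in the $q$-direction gives $M^p\times|N\times M^\bullet|$, and $|N\times M^\bullet|\simeq B\cD$ is contractible. So the projection to $|M^\bullet|=BM$ is a weak equivalence. Now use Fact~\ref{fact:MW}.
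\end{proof}

We can now define the \textbf{higher flux classes} by $\varphi_d(A)=\Phi_A^*(x_d)$.

\section{Continuous cohomology of pure mapping class groups}\label{sec:main}

This section proves Theorem~\ref{thm:A}. We begin with surfaces that have no planar ends, and add punctures in Section~\ref{ssec:punct}. By Corollary~\ref{cor:oneend} we may assume $|E|\ge2$. Write $G=\PMap(S)$.

\subsection{Systems of cuts}
Fix a metric on $E$, and let $\cP_0=\{E\}$. Obtain the partition $\cP_k$ from $\cP_{k-1}$ by dividing one of its atoms into two nonempty clopen sets, and call one of the two $A_k$. We make the choices so that the largest diameter of an atom tends to zero. If $E$ is finite, we stop after $|E|-1$ steps, when all atoms are points.

We call $(A_i)$ a \textbf{splitting sequence}. The functions $1,\chi_{A_1},\dots,\chi_{A_k}$ are a basis for the integer functions that are constant on atoms of $\cP_k$. So the $\chi_{A_i}$ are a basis of $\dC(E)$. The basis of cylinder sets of the Cantor set in \cite[Section 3.4]{DHK23} is an example.

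A \textbf{$k$-system} is a tuple $e=(e_1,\dots,e_k)$ of disjoint cuts of $S$, where $e_i$ is a cut for the signs determined by $A_i$. Its \textbf{pieces} are the components of $S\setminus e$. Isotopy classes of $k$-systems form a presheaf $X_k$ on $\cC^k$. By Fact~\ref{fact:cut}(1), the stabilizer $G_e$ is the product of the pure mapping class groups of the pieces.

\begin{LEM}\label{lem:systems}
For every $k$, the following hold.
\begin{enumerate}
\item A $k$-system has $k+1$ pieces, and their end spaces are the atoms of $\cP_k$.
\item The group $G$ is transitive on each set $X_k(n_1,\dots,n_k)$.
\item The category $\cC^k/X_k$ is acyclic.
\end{enumerate}
\end{LEM}

\begin{proof}
The case $k=0$ is trivial. Let $e$ be a $k$-system, and let $R$ be the piece whose ends include $A_{k+1}$. A cut for $A_{k+1}$ that is disjoint from $e$ separates two ends of $R$, so it lies in $R$. Each boundary circle of $R$ either belongs to $\partial S$ or leads to ends outside $A_{k+1}$, so it lies on the negative side. Conversely, sign $R$ by making only the ends in $A_{k+1}$ positive. Then every cut of $R$ extends $e$ to a $(k+1)$-system. This proves (1), and by Fact~\ref{fact:cut}(2) it identifies the fiber of $X_{k+1}\to X_k$ over $e$ with $X_R$.

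Both sides of a cut of $R$ have infinite genus. So $\PMap(R)$ is transitive on each $X_R(n)$ by Fact~\ref{fact:class}, which gives (2). Finally, the functor $\cC^{k+1}/X_{k+1}\to\cC^k/X_k$ is a fibered category with fibers $\cE(R)$. These are acyclic by Proposition~\ref{prop:acyclic}, so the functor is a homology isomorphism. This gives (3).
\end{proof}

The next lemma is where the whole sequence of cuts is used.

\begin{LEM}\label{lem:die}
Let $e$ be a $k$-system with $k\ge1$, and let $\xi\in\Hc^q(G_e)$ with $q>0$. Then $e$ extends to an $l$-system $e'$, for some $l\ge k$, such that $\xi$ vanishes on $G_{e'}$.
\end{LEM}

\begin{proof}
By Lemma~\ref{lem:basic}(2), there is a compact subsurface $K$, containing $\partial S$ and the cuts of $e$, such that $\xi$ vanishes on $V_K$. Choose $l\ge k$ so that each atom of $\cP_l$ consists of ends of a single component of $S\setminus K$. We can then find disjoint connected closed subsurfaces $L_0,\dots,L_l\subset S\setminus K$, each with one boundary circle, whose end spaces are the atoms of $\cP_l$.

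Extend $e$ to any $l$-system $e'$. In the interior of each of its pieces choose a trimming with one boundary circle. Number these trimmings $L'_0,\dots,L_l'$ so that $L'_j$ and $L_j$ have the same ends.

Consider a piece of $e$. Deleting from it the $L_j$ that it contains, or the $L'_j$ that it contains, leaves two compact connected surfaces with corresponding boundary circles. After trimming finitely many handles from one $L_j$ or one $L_j'$, these remainders have the same genus. Do this in every piece of $e$. By Fact~\ref{fact:class}, some $\gamma\in G_e$ then takes $L_j'$ to $L_j$ for all $j$.

Replace $e'$ by $\gamma e'$. The $L_j$ are now trimmings of the pieces of $e'$. By Proposition~\ref{prop:stab}, restriction from $G_{e'}$ to $\prod_j\PMap(L_j)$ is injective on cohomology. This product lies in $V_K$, where $\xi$ vanishes.
\end{proof}

\subsection{Surfaces without planar ends}

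\begin{THM}[Theorem~\ref{thm:A} without planar ends]\label{thm:main}
For any splitting sequence, the edge maps of the presheaves $X_k$ induce an isomorphism
\[
\varinjlim_k H^*(B\cC^k)\to\Hc^*(\PMap(S)).
\]
On classes pulled back from the $i$th factor, it is the higher flux map $\Phi_{A_i}^*$.
\end{THM}

\begin{proof}
By Lemma~\ref{lem:systems} and Proposition~\ref{prop:ss}, for each $k\geq1$ we have a spectral sequence
\[
E_2^{p,q}(k)=H^p(\cC^k;\cH^q_k)\Longrightarrow\Hc^{p+q}(G).
\]
If $f$ is a morphism of $\cC^k$, then the pieces of a system $e$ are trimmings of the pieces of $e\circ f$. So $\cH_k^q$ is a local system, by Proposition~\ref{prop:stab}. Forgetting cuts gives maps $E(k)\to E(l)$ for $k\le l$, which are the identity on the abutment. We pass to the direct limit, and we claim that the limiting $E_2^{p,q}$ vanishes for $q>0$.

Fix $k$ and $q>0$. For $l\ge k$, there is a map of local systems on $B\cC^l$ from the pullback of $\cH^q_k$ to $\cH^q_l$. Since $B\cC$ is connected, its kernel is the pullback of a local subsystem $\mathcal Z_l\subset\cH_k^q$. The $\mathcal Z_l$ increase with $l$, and their union is $\cH^q_k$ by Lemma~\ref{lem:die}.

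By Proposition~\ref{prop:target} and Fact~\ref{fact:MW}(3), $B\cC^k$ has a CW model with finite skeleta. Its cohomology therefore commutes with increasing unions of local systems. So each class in $E_2^{p,q}(k)$ comes from $H^p(B\cC^k;\mathcal Z_l)$ for some $l$, and it maps to zero in $E_2^{p,q}(l)$. This proves the claim.

The limiting spectral sequence is thus concentrated in the row $q=0$, and its edge map is an isomorphism. The last assertion follows from naturality, on forgetting all cuts but the $i$th.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Combine Theorem~\ref{thm:main} with Proposition~\ref{prop:target} and the K\"unneth theorem. The rational statement follows from Fact~\ref{fact:MW}(1). The integral statement follows from $\cF^k\simeq(S^1)^k\times\widetilde\cF^k$, since $\widetilde\cF^k$ is $2$-connected with $H^3\cong\Z^k$.
\end{proof}

\subsection{Punctures}\label{ssec:punct}

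\begin{proof}[Proof of Theorem~\ref{thm:A}]
It remains to allow isolated planar ends, that is, punctures. Let $\cC_0\subset\cC$ be the subcategory of morphisms whose negative side is an annulus, so that $\cC_0=\cN\hq(\Gamma_0\times\cM)$. In the proof of Proposition~\ref{prop:target}, replace the left copy of $M$ by its submonoid $B\Gamma_0\simeq S^1$. This gives $B\cC_0\simeq\CP$.

Let $p$ be a puncture of a connected surface $R$ of infinite genus. Declare $p$ negative and all other ends and circles positive. A \textbf{cap} at $p$ is a cut whose negative side is a once-punctured disk. Caps form a presheaf of smooth transitive $\PMap(R)$-sets on $\cC_0$. The stabilizer of a cap is the pure mapping class group of its positive side.

The category of caps is acyclic. To see this, follow the proof of Proposition~\ref{prop:acyclic}, using in each tower only the cuts whose negative side is an annulus. With one positive circle, the resulting preorder is directed. The inductive step is unchanged, because the arcs lie on the positive side.

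Now allow a splitting sequence to have two kinds of steps. Either divide an atom into two clopen sets that both meet $E_g$, or delete one puncture from an atom. A clopen set that misses $E_g$ is a finite set of punctures. So we can again make the diameters of the atoms tend to zero, and doing so takes $\alpha$ steps of the first kind and $\beta$ of the second. Define systems with a cut for each step of the first kind and a cap for each step of the second. Discard the punctured disks when listing the pieces.

Every piece has infinite genus. Lemma~\ref{lem:systems} therefore holds by the same induction, with one piece for each atom, and with a factor $\cC_0$ and the category of caps at steps of the second kind. In Lemma~\ref{lem:die}, the two remainders in a piece of $e$ now contain the same finite set of deleted punctures, and the argument is otherwise the same. The proof of Theorem~\ref{thm:main} then applies to the categories $\cC^k\times\cC_0^m$. Their classifying spaces are $\cF^k\times(\CP)^m$, which have CW models with finite skeleta.
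\end{proof}

\section{Shifts and discrete cohomology}\label{sec:discrete}

In this section $S$ has no planar ends. We evaluate the higher flux classes on explicit subgroups, and deduce Theorem~\ref{thm:C} and Corollary~\ref{cor:D}.

\subsection{Shifting a mapping class group}
Fix positive integers $k,r,g$ and a $k$-system $(e_1,\dots,e_k)$ of cuts of genus one. In each piece, choose disjoint rays to a single end, one from each circle where the piece meets a cut. Joining them across the cuts gives $k$ disjoint properly embedded lines. The $i$th line crosses $e_i$ once and misses the other cuts.

Replace each line by $r$ parallel strips $\R\times[0,1]$, indexed by pairs $(i,j)$. We arrange that the strip $(i,j)$ meets $e_i$ in $[-\frac14,\frac14]\times[0,1]$ and runs from the negative side to the positive side. In every strip, replace a small disk around each point $(n+\frac12,\frac12)$, $n\in\Z$, by a \textbf{block}: a copy of the surface $\Sigma$ of genus $g$ with one boundary circle. By Fact~\ref{fact:class}, we may identify the resulting surface with $S$ by a homeomorphism that respects the ends.

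Let $h_{ij}$ be the shift that translates the middle half of the strip $(i,j)$, with its blocks, by one unit, and tapers to the identity at the edges. Let $H_{ij}\cong\Map(\Sigma)$ act by the same mapping class on all blocks of this strip. It commutes with $h_{ij}$. Putting $H=\prod H_{ij}$, we obtain a homomorphism of discrete groups
\[
\iota\colon\Z^{kr}\times H\to\PMap(S)^\delta .
\]
The rational cohomology of its domain is $\bigwedge[t_{ij}]\otimes H^*(H;\QQ)$. Write $\kappa_d^{ij}$ for the class $\kappa_d$ of $H_{ij}$ when $d\ge1$, and put $\kappa_0^{ij}=-2g$.

\begin{LEM}\label{lem:strip}
For $i\le k$, and with a sign depending only on $d$,
\[
\iota^*\varphi_d(A_i)=\pm\sum_{j=1}^r t_{ij}\,\kappa_d^{ij}+(\text{terms of degree at least two in the }t\text{'s}).
\]
\end{LEM}

\begin{proof}
Sign $S$ by $A_i$, and let $P$ be a subgroup of the domain of $\iota$. Let $P\ltimes\cE(S)$ be the category whose objects are cuts, and in which a morphism $e\to e'$ is a pair $(\gamma,f)$ with $\gamma\in P$ and $\gamma e=e'f$. Its classifying space is the homotopy quotient of $B\cE(S)$ by $P$, whose cohomology is computed by the double complex of Proposition~\ref{prop:ss}. So the restriction of $\Phi_{A_i}^*$ to $P$ is induced by
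\[
BP\longleftarrow B(P\ltimes\cE(S))\longrightarrow B\cC,
\]
where the left map is a homology isomorphism. If $P$ fixes a cut, the left map has a section on which the right map is constant, and then $\varphi_d(A_i)$ restricts to zero.

The terms of degree at most one in the $t$'s are determined by restriction to the subgroups $\langle h_{i'j}\rangle\times H$. For $i'\ne i$ such a subgroup fixes $e_i$. So let $h=h_{ij}$ and $P=\langle h\rangle\times H$.

Let $e'$ be the cut of genus $g+1$ obtained by adding to $e_i$ the part of the strip $(i,j)$ over $[\frac14,\frac54]$. It contains exactly one block. The group $H$ preserves its image, and acts on it through the action of $H_{ij}$ on that block. There are morphisms $f_0,f_1\colon1\to g+1$ with
\[
e'f_0=e_i,\qquad e'f_1=he_i,
\]
and both are fixed by $H$. The negative side of $f_0$ is an annulus on which $H$ acts trivially. The negative side of $f_1$ has genus $g$ and contains the block.

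Let $\mathcal S$ be the category $\bullet\rightrightarrows\bullet$, whose classifying space is a circle. The morphisms $(1,f_0)$ and $(h,f_1)$, together with the action of $H$, define a functor $\mathcal S\times H\to P\ltimes\cE(S)$. The induced map $S^1\times BH\to BP$ is a homotopy equivalence. We must therefore pull $x_d$ back along the induced map $S^1\times BH\to B\cC$.

Use the notation of Lemma~\ref{lem:bar}. The two $H$-invariant morphisms define two functors $H\to\cR_1$, whose corresponding faces in $\cR_0$ agree. They give a map from $S^1\times BH$ into the one-skeleton of $|B\cR_\bullet|$, and its composite with the diagonal map $|B\cR_\bullet|\to B\cC$ is the map in question. In the equivalence of Proposition~\ref{prop:target}, the zero-skeleton is collapsed to a point, and the space of one-simplices $B\cR_1\simeq M\times N\times M$ is projected to the factor recording the negative side. By Fact~\ref{fact:MW}(2), the pullback of $x_d$ is $\pm t_{ij}$ times the difference of the classes $\kappa_d$ of the two negative sides. That difference is $\kappa_d^{ij}$.
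\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\xi\neq0$ be a rational continuous class of degree $D>0$. By Corollary~\ref{cor:B}, it is a polynomial in the $\varphi_d(A_i)$ with $i\le k$, for some $k$. Take $r=D$. By \cite{Har85,MW07}, we can take $g$ so large that $H^*(\Map(\Sigma);\QQ)$ agrees with $\QQ[\kappa_1,\kappa_2,\dots]$ through degree $D$.

Let $F$ be the sum of the terms of $\xi$ with the least number $m$ of factors. By Lemma~\ref{lem:strip}, the part of $\iota^*\xi$ of degree $m$ in the $t$'s is obtained from $F$ by substituting
\[
\theta_{id}=\pm\sum_j t_{ij}\kappa_d^{ij}
\]
for $\varphi_d(A_i)$. It thus suffices to show that the exterior monomials in the $\theta_{id}$ of degree at most $D$ are linearly independent.

Consider a monomial whose factors with first index $i$ have second indices $d_{i1}<\dots<d_{im_i}$. Note that $m_i\le r$. Its coefficient at $\prod_i t_{i1}\cdots t_{im_i}$ is
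\[
\pm\prod_i\det\bigl(\kappa^{ij}_{d_{is}}\bigr)_{1\le j,s\le m_i},
\]
and monomials with other values of $(m_i)$ have coefficient zero there. These products of determinants are nonzero polynomials in the classes $\kappa_d^{ij}$, $d\geq1$, of degree at most $D$. Different choices of the indices $d_{is}$ give polynomials with no monomial in common. This proves the independence, so $\iota^*\xi\neq0$.
\end{proof}

\subsection{Full mapping class groups}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
The case $n=1$ is Corollary~\ref{cor:oneend}, so let $n\ge2$. Put $\mathsf H=\Hc^*(\PMap(S_n);\QQ)$. The subgroup $\PMap(S_n)$ is open and normal in $\Map(S_n)$, with quotient $\Sym(n)$. Apply Proposition~\ref{prop:ss} to the one-object category $\Sym(n)$ and its regular action on itself. This gives $\Hc^*(\Map(S_n);\QQ)=\mathsf H^{\Sym(n)}$.

Any $n-1$ of the ends, taken as singletons, form a splitting sequence. So the space $I_d$ of indecomposables of $\mathsf H$ in degree $2d+1$ has dimension $n-1$, and it is spanned by the $n$ classes $\varphi_d(\{\varepsilon\})$, $\varepsilon\in E$. The group $\Sym(n)$ permutes these classes, because Definition~\ref{def:flux} is natural under homeomorphisms. Hence $I_d$ is the quotient of the permutation representation by an invariant line. For $n\ge3$ the only such line consists of the constants.

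For $n=2$, restrict to the group of a single strip, with $g$ large. Decomposable classes restrict to zero there, since $t^2=0$. A shift towards one end is the inverse of a shift towards the other. So by Lemma~\ref{lem:strip}, the two classes $\varphi_d(\{\varepsilon\})$ restrict to opposite nonzero classes. Their difference is therefore indecomposable, and the invariant line again consists of the constants.

Thus $I_d\cong V_d$ in all cases. Choose an equivariant lift of each $I_d$ to $\mathsf H$. The induced map $\bigwedge(\bigoplus_dV_d)\to\mathsf H$ is equivariant, and it is an isomorphism by Corollary~\ref{cor:B}. Taking invariants finishes the proof.
\end{proof}

Theorem~\ref{thm:A} also computes the torsion in continuous cohomology, whereas our detection argument is rational. This leaves the following question.

\begin{Q}
Is the map $\Hc^*(\PMap(S);\Z)\to H^*(\PMap(S)^\delta;\Z)$ injective for the surfaces of Theorem~\ref{thm:A}?
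\end{Q}

\end{document}
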